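# How to certify Wada basins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a finite test that proves the Wada property for the basins of a continuous map in any dimension. It uses one step of the map on a grid, and a positive answer holds at all scales and for all nearby maps. We show that the test recognizes all Wada basins in two settings. The first is a hyperbolic chaotic saddle with one unstable direction, in any dimension. The second is an open and dense set of $C^r$ area-contracting disc maps whose low-period saddles have stable branches leaving the disc, with no uniform hyperbolicity. There, a Nusse–Yorke condition on finitely many saddles is necessary and sufficient.

## I. Introduction

Three or more regions with a single common boundary were first described by Yoneyama [1]. Kennedy and Yorke found them among basins of attraction [2]. Nusse and Yorke then gave a rigorous criterion in the plane [3]. It asks for a saddle whose unstable manifold meets every basin, and for one further ingredient: a stable manifold dense in the boundary, a complete list of accessible periodic orbits, or a basin cell. Accessible saddles were studied in [4], and the basins that have a basin cell were characterized in [5].

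The grid [6], merging [7] and saddle-straddle [8] methods are easier to apply, but they give evidence at a finite resolution. Wagemakers, Daza and Sanjuán compared the four approaches in [9] and raised the question of higher dimensions, noting that the saddle-straddle method is confined to the plane. The recent basin adjacency graphs [10] are descriptors and, as their authors stress, do not establish the property. To our knowledge, no finite test has been shown to be both rigorous and generically successful on Wada basins.

We give such a test. Section II introduces the separation method and determines exactly when it stops. Section III proves that it is complete, in every dimension, for hyperbolic saddles with one unstable direction. Section IV contains the main result, completeness for generic dissipative disc maps without uniform hyperbolicity. We finish with a comparison of the methods. No numerical experiments are reported.

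## II. Cutting the attractor: the separation method

Let $\Omega$ be a compact manifold, possibly with boundary, and let $f:\Omega\to\Omega$ be continuous. For a flow, take a time-$t$ map. We are given $m\ge3$ disjoint nonempty compact *trapping regions* $T_i$, with $f(T_i)\subset\operatorname{int}T_i$. The basins and the global attractor are
$$B_i=\bigcup_{n\ge0}f^{-n}(T_i),\qquad K=\bigcap_{n\ge0}f^n(\Omega).$$
The basins are open, and $f(K)=K$. The map may have attractors that are not on the list.

The Wada property comes in three forms.

- **(W1)** $\partial B_1=\dots=\partial B_m$.
- **(W2)** A path that meets two basins meets the closure of every basin.
- **(W3)** A point in the closure of two basins is in the closure of every basin.

The first is the classical definition. The second expresses the third-color rule of the grid method. The third says that the boundary between $B_i$ and the merged remaining basins does not depend on $i$, as in the merging method.

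Clearly (W1)⇒(W2)⇒(W3). If the union of the basins is dense, then (W3)⇒(W2), since a path covered by the closed sets $\overline{B_i}$ and meeting two of them contains a point of two of them. If moreover $B_i=\operatorname{int}\overline{B_i}$ for all $i$, then (W3)⇒(W1), and the three forms agree.

Our method tests the following *separation property*. A continuum is a compact connected set.

> **(S)** *Every continuum that meets two basins meets all of them.*

It implies (W2). It also forces the colors to alternate infinitely often along any path between two basins, so such a path contains a point of the common boundary. The key observation is that (S), although it concerns arbitrarily small sets, is decided by large ones:

> *A continuum that meets two basins is stretched by the dynamics until it joins two trapping regions, however small it was at first.*

### A. Description of the separation method

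1. Cover $\Omega$ by finitely many compact boxes of diameter at most $\varepsilon$. Draw an arrow $b\to b'$ whenever $\operatorname{dist}(f(b),b')\le\varepsilon$. Extra arrows due to rounding are allowed if $\operatorname{dist}(f(b),b')\le\eta$, where $\eta\to0$ as $\varepsilon\to0$.
2. Fix a color $k$ and delete the boxes contained in $T_k$.
3. Repeatedly delete every box that has no incoming or no outgoing arrow among the remaining boxes.
4. Group the survivors into clusters, putting intersecting boxes in the same cluster.
5. *Accept* if, for every $k$, no cluster meets two of the regions $T_i$ with $i\ne k$. Otherwise refine the grid.

Steps 1–3 are the standard outer approximation of an invariant set [11, 12]. For each color, the work is linear in the number of boxes, arrows and contacts.

**Theorem 1.** *The following are equivalent.*

(a) *Property (S) holds.*

(b) *For every $k$, no component of $K\setminus B_k$ meets two trapping regions.*

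(c) *Some grid is accepted.*

(d) *Every sufficiently fine grid is accepted.*

*An accepted grid proves (S) for every continuous map within distance $\varepsilon$ of $f$ for which the $T_i$ are still trapping regions.*

*Proof.* The implications (a)⇒(b) and (d)⇒(c) are immediate.

(b)⇒(d). Suppose that arbitrarily fine grids are rejected. Passing to a subsequence, the offending indices $i,j,k$ are constant and the offending clusters converge in the Hausdorff metric. Their limit $Z$ is a continuum meeting $T_i$ and $T_j$. Each surviving box lies on a bi-infinite sequence of arrows through boxes not contained in $T_k$. By a diagonal argument, each point of $Z$ lies on a bi-infinite orbit avoiding $\operatorname{int}T_k$. Hence $Z\subset K\setminus B_k$, contradicting (b).

(c)⇒(a). Suppose that a continuum $C$ meets $B_i$ and $B_j$ but misses $B_k$. A subsequence of $f^n(C)$ converges to a continuum $Z\subset K\setminus B_k$ meeting $T_i$ and $T_j$. Every point of $K\setminus B_k$ has its image and a preimage in $K\setminus B_k$. Therefore no box meeting this set is ever deleted. The boxes meeting $Z$ lie in one cluster, and the grid is rejected.

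The last argument uses only that $b\to b'$ whenever the image of $b$ meets $b'$. This holds for every map within $\varepsilon$ of $f$. ∎

### B. Examples

Let $f$ be any continuous self-map of $[-2,2]^d$ whose first component satisfies
$$|f_1(x)-\sin^3(5\pi x_1/2)|\le 1/500 .$$
The slabs $T_i=\{|x_1-i|\le1/200\}$, $i=-1,0,1$, are trapping, because $\frac32(\pi/80)^2+\frac1{500}<\frac1{200}$. The hyperplanes $x_1=\pm3/5$ are mapped into $T_{\mp1}$. Thus any two slabs are separated by a subset of the third basin, and (S) holds whatever the other components of $f$ are.

On the other hand, Newton's map for $z^3-1$ on the sphere satisfies (W1) but not (S). The segments from $0$ to two of the roots form a path that misses the third basin. So the converse implication, from Wada to (S), needs hypotheses. The rest of the paper is devoted to it.

## III. Beyond the plane: one unstable direction

The saddle-straddle method follows the invariant set $\Lambda=K\setminus\bigcup_iB_i$. In the standard hyperbolic situation, the separation method is complete in every dimension.

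**Theorem 2.** *Let $f:\Omega\to\operatorname{int}\Omega$ be a $C^1$ embedding. Suppose that $\Lambda$ is hyperbolic and totally disconnected, with one-dimensional unstable direction. Then (W3) holds if and only if the separation method accepts.*

*Proof.* By Theorem 1, it suffices to derive (b) from (W3).

The set $\Lambda$ is the maximal invariant set outside the $T_i$, so it is locally maximal. By compactness, a point near $\Lambda$ that lies in no basin has its whole forward orbit near $\Lambda$. Likewise, a point of $K$ near $\Lambda$ has its whole backward orbit near $\Lambda$. Shadowing and local product structure [13, Ch. 18] then give the following picture near each $x\in\Lambda$.

- The complement of the basins is a compact family of disjoint stable hypersurfaces crossing $W^u_{\rm loc}(x)$.
- The set $K$ is the product of an unstable arc and a totally disconnected set.

We claim that if $x\in\Lambda\cap\overline{B_k}$, then $B_k$ meets $W^u_{\rm loc}(x)$ arbitrarily near $x$. Take coordinates in which $W^u_{\rm loc}(x)$ is the vertical axis and the hypersurfaces are graphs. From a point of $B_k$ near $x$, move vertically towards the graph through $x$. Stop just before the first graph encountered, and slide parallel to it as far as the axis. This path stays in the union of the basins, hence in $B_k$.

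Put $Y=K\setminus\bigcup_i\operatorname{int}T_i$. The compact sets $f^{-n}(Y)$ decrease to $\Lambda$, so $K$ has the product structure near every point of $Y$. Unstable arcs in $Y$ have bounded length. Otherwise their preimages would give unstable arcs of a fixed length arbitrarily close to $\Lambda$, and in the limit a nondegenerate continuum in $\Lambda$.

A maximal unstable arc in $Y$ is therefore compact, and it can be prolonged slightly to end in $\bigcup\operatorname{int}T_i$ on both sides. Thin product neighborhoods of the prolonged arc meet $Y$ in sets that are open and closed in $Y$. Hence the components of $Y$ are unstable arcs or points.

Now suppose that a continuum $Z\subset K\setminus B_k$ meets two trapping regions. Some component $c$ of $Z\cap Y$ also meets two trapping regions, since otherwise the cut-wire theorem would disconnect $Z$. This $c$ is an unstable arc. The basins are dense in $c$, because $c\cap\Lambda$ is totally disconnected. By connectedness, some point $x$ of $c$, between the two trapping regions, lies in the closure of two basins. Then $x\in\Lambda$, and $x\in\overline{B_k}$ by (W3). The claim shows that $B_k$ meets $c$, a contradiction. ∎

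## IV. A finite list of saddles: the reduced Nusse–Yorke method

Uniform hyperbolicity is not dense among $C^2$ dissipative surface maps, which may have infinitely many sinks [14]. We now do without it. The key observation is the following.

> *The saddles that matter are those whose stable manifolds separate the attractors, and their periods are bounded in advance.*

Let $D$ be a closed round disc and let $1\le r\le\infty$. Let $\mathcal E^r$ be the space of $C^r$ embeddings $f:D\to\operatorname{int}D$ with $|\det Df|<1$ and with given trapping regions $T_i\subset\operatorname{int}D$. Each $T_i$ is a finite union of disjoint closed *trapping discs*, which $f$ permutes by mapping each into the interior of another, or of itself. The attractors inside may be periodic or chaotic.

Let $\nu$ be the order of this permutation and put $F=f^{2\nu}$. We extend $f$ to a homeomorphism of the plane all of whose orbits enter $D$, and extend the basins and stable manifolds accordingly.

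Call $f$ **admissible** if

- every fixed point of $F^2$ outside the basins is hyperbolic, and
- no stable branch of a saddle among these points is contained in $K$.

This is an open condition on finitely many orbits. Section IV E shows that it is mild.

We also require each of these branches to cross $\partial D$ transversally at its first contact, which is an open and dense condition. The two branches of a saddle $p$, up to that contact, form an arc $\sigma(p)$. This arc cuts $D$ into two *sides* and misses the basins.

For $G=F$ or $G=F^2$, the fixed points of $G$ outside the basins are of three kinds. Sinks have index $+1$. *Flip* saddles have negative eigenvalues and index $+1$. *Regular* saddles have positive eigenvalues and index $-1$.

### A. Description of the reduced Nusse–Yorke method

1. Find regular saddles $p$ of $F$ outside the basins.
2. Follow their stable branches to $\partial D$.
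3. Follow their unstable branches until the next condition is verified.

> **(NY)** *For all distinct $i,j,k$ and all trapping discs $T\subset T_i$ and $T'\subset T_j$, there is a regular saddle $p$ of $F$ such that $\sigma(p)$ separates $T$ from $T'$ and $W^u(p)$ meets $B_k$.*

The saddles need not be accessible, and a positive answer does not require a complete list of them.

**Theorem 3.** *For every $1\le r\le\infty$, there is an open and dense subset $\mathcal G$ of the admissible maps in $\mathcal E^r$ on which*
$$\text{(W2)}\iff\text{(NY)}\iff\text{(S)}\iff\text{the separation method accepts}.$$
*For $r=1$, the set $\mathcal G$ is open and dense in the whole of $\mathcal E^1$.*

In particular, for $f\in\mathcal G$, classical Wada basins are always accepted, even if $f$ has infinitely many other attractors. Property (W2) then persists under all $C^0$-small perturbations.

The proof uses two classical results about an orientation-preserving homeomorphism $g$ of the plane.

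- *Cartwright–Littlewood* [15]. An invariant continuum that does not separate the plane contains a fixed point.
- *Franks* [16, Prop. 1.3]. Suppose that $V_1,\dots,V_c$ are disjoint open discs with $g(V_i)\cap V_i=\emptyset$, and that a positive iterate of each $V_i$ meets $V_{i+1}$, cyclically. Then $g$ has a fixed point.

Area contraction has two consequences. First, $K$ is a nested intersection of discs and has zero area, so no continuum in $K$ separates the plane.

Second, each point $y$ in the $G$-basin of a trapping disc or sink is joined, within that basin, to points arbitrarily far away. To see this, fix $N$ with $y\in G^{-N}(D)$ and take $n$ large. The trapping disc, or a small disc around the sink, contains $G^n(y)$ and is too large in area to lie in $G^{n-N}(D)$. Join $G^n(y)$ within it to a point outside $G^{n-N}(D)$, and pull back. Stable branches that are not contained in $K$ are also unbounded.

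### B. Regions and their centers

Each regular saddle $p$ of $G$ has a topological chart $(u,s)\in[-1,1]^2$ in which
$$G(u,s)=(2u,s/2)\qquad(|u|\le1/2).$$
It is obtained by pulling back a Hartman–Grobman chart along $W^s(p)$. We choose it so that the axis $u=0$ is $\sigma(p)$ slightly prolonged and the sides $s=\pm1$ lie outside $D$. It can be as thin as we wish.

For small $t>0$, let $\tau_t$ be the arc of $\{u=t\}$ through $(t,0)$, followed in both directions until it first meets $\partial D$. It cuts $D$ and tends to $\sigma(p)$ as $t\to0$.

**Lemma 1.** *Suppose that a connected set $C\subset D$ meets one side of $\sigma(p)$ and is not contained in that side. Then the iterates $G^n(C)$ accumulate on every point of the unstable branch that starts into that side.*

*Proof.* Take that side to be $u>0$. The set $C$ meets $\tau_t$ for all small $t$. Given $u_0\in(0,1]$ and $n$ large, it therefore contains a point $(2^{-n}u_0,s)$. The $n$th image of this point is $(u_0,2^{-n}s)$. Iterating covers the rest of the branch. ∎

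The arcs $\sigma(p)$ of all regular saddles of $G$ outside the basins cut $D$ into finitely many *regions*. A *center* is a trapping disc, or a sink or flip saddle of $G$ outside the basins. Cutting along stable manifolds and counting indices is a device of Crovisier, Pujals and Tresser [17].

**Lemma 2.** *Each region contains exactly one center.*

*Proof.* Let $p_1,\dots,p_c$ be the saddles bordering a region $R$. Let $U_i$ be the unstable branch of $p_i$ that starts into $R$, and orient the chart so that it starts along the positive $u$-axis. Let $D_i$ be the closed side of $\sigma(p_i)$ away from $R$.

For small $\delta$, the arc $\tau_\delta$ cuts off a closed disc $\Delta_i$, consisting of $D_i$ and a thin sliver. The $\Delta_i$ are disjoint and miss the centers in $R$.

Choose any $w_i\in(\delta/2,\delta)$ and put $e_i=\tau_\delta\cup([w_i,\delta]\times\{0\})$. The connected set $G(e_i)$ lies in $\{\delta<u\le2\delta\}$ and contains $(2\delta,0)$, so it misses $\Delta_i$. Let $h:D\to D$ be an embedding that is the identity outside the $\Delta_i$ and on the arcs $\tau_\delta$. Let it squeeze each $\Delta_i$ onto a very thin neighborhood of $e_i$ in $\Delta_i$, with $(w_i,0)\in h(\operatorname{int}\Delta_i)$. Put $g=G\circ h$. Then $g(\Delta_i)$ misses $\Delta_i$ and lies close to $\sigma(p_i)$.

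The fixed points of $g$ are exactly those of $G$ in $R$. Their total index is $1$, because $g(D)\subset\operatorname{int}D$. Each center contributes $+1$. ∎

**Lemma 3.** *Let $U$ be an unstable branch of a bordering saddle that starts into $R$. If the center of $R$ is a trapping disc or a sink, then $U$ meets its $G$-basin. If it is a flip saddle $v$, then $v\in\overline U$ and $U$ has points on both sides of $\sigma(v)$.*

*Proof.* Let $A$ be the center if it is a point, and $\bigcap_n G^n(T)$ if it is a disc $T$. We first show that the invariant continuum $Z=\overline U$ meets $A$. The covering argument is modeled on Brown's [18].

Suppose that $Z\cap A=\emptyset$. Then $Z$ misses the set of points attracted to $A$. That set contains an arc $\beta$ from $A$ to $\partial D$. The arc misses every $\sigma(p_i)$, so it lies in $R$.

Let $J=\{i:Z\cap D_i\ne\emptyset\}$, which is nonempty. By Lemma 1, $U_j\subset Z$ for $j\in J$. Take $\delta$ so small that $Z\cap\Delta_i=\emptyset$ for $i\notin J$, and that the sets $\Delta_i$ and $g(\Delta_i)$ miss $A\cup\beta$.

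For $j\in J$, the limit set of the tail of $U_j$ is an invariant continuum in $Z$. By Cartwright–Littlewood it contains a fixed point. This point is not in $A$, hence not in $R$, so it lies in $\operatorname{int}\Delta_i$ for some $i\in J$. Thus $U_j$ visits the open set $\bigcup_{i\in J}\operatorname{int}\Delta_i$ arbitrarily far along its length.

We can therefore choose $w_j$ so that the forward $G$-orbit of $(w_j,0)$ visits this open set. Until its first visit, that orbit is also the $g$-orbit of the point $h^{-1}(w_j,0)\in\operatorname{int}\Delta_j$. So a $g$-orbit segment leads from each $\operatorname{int}\Delta_j$, $j\in J$, to some $\operatorname{int}\Delta_i$, $i\in J$, inside the connected set
$$Y=Z\cup\bigcup_{i\in J}\Delta_i .$$
As $J$ is finite, some of these segments form a cycle.

Extend $g$ to a homeomorphism of the plane whose orbits all enter $D$. It preserves $\mathbb R^2\setminus A$ and has no fixed point there. Prolong $\beta$ by a ray outside $D$. The connected set $Y\cup g(Y)$ misses $A$, $\beta$ and the ray, so it lies in a simply connected open subset $V$ of $\mathbb R^2\setminus A$.

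The universal cover of $\mathbb R^2\setminus A$ is a plane. Choose a sheet over $V$, and the lift of $g$ that keeps the copy of $Y$ in this sheet. The cycle of discs lifts to this sheet. Franks' lemma gives a fixed point of the lift, which is impossible. Hence $Z\cap A\neq\emptyset$.

This settles the attracting cases. For a flip saddle, $G$ exchanges the two sides of $\sigma(v)$ near $v$. So we are done unless all points of $U$ near $v$ lie on $\sigma(v)$. In that event $U$ contains an arc of $\sigma(v)$ and must follow it towards $v$ without reaching $v$. Its tail then lies in a single stable branch of $v$. This is impossible, because $G$ preserves the tail and exchanges the branches. ∎

### C. Touching and crossing

We can now define $\mathcal G$. Let $O$ be the $f$-orbit of a saddle fixed by $F$ outside the basins. The following conditions on the map are open:

- $W^u(O)$ meets a given basin;
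- $W^u(O)$ has a transverse intersection with a given stable branch of $O$.

Locally there are finitely many such conditions. Let $\mathcal G$ consist of the admissible maps, with the transversality at $\partial D$ required above, that lie on the boundary of none of these open sets. It is open and dense among the admissible maps.

Any homoclinic intersection can be made transverse by a small perturbation. So for $f\in\mathcal G$, each stable branch of $O$ is either crossed transversally by $W^u(O)$ or missed by it for all nearby maps.

The next lemma is in the spirit of the planar arguments of Robinson, Pixton and Oliveira on homoclinic points [19–21].

**Lemma 4.** *Let $f\in\mathcal G$ and let $p$ be a saddle fixed by $F$ outside the basins. If $p\in\overline{B_k}$, then $W^u(p)$ meets $B_k$.*

*Proof.* We work with $G=F^2=f^{4\nu}$, for which $p$ is regular. Suppose that $W^u(p)$, and hence $W^u(O)$, misses $B_k$. Let $X$ be the union of $B_k$ and the stable branches of $O$ that miss $W^u(O)$. It is $f$-invariant and disjoint from $W^u(O)$. An *arc of $X$* means an arc in $B_k$ or in one of these branches.

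The basin $B_k$ misses the axes of the chart and accumulates at $p$. Iterating, and changing the sign of $u$ if necessary, it accumulates at a point $x=(u_x,0)$ with $1/4\le u_x\le1/2$. Let $U$ be the unstable branch containing $x$.

Call a quadrant $Q^\pm=\{0<u\le1,\ 0<\pm s\le1\}$ *active* if $X\cap Q^\pm$ accumulates at $x$. At least one is active. Steps 1–3 apply to each active quadrant, and we write them for $Q=Q^+$.

*Step 1: there is $C\ge1$ such that $\max u\le C\min u$ on every arc of $X$ in $Q$.*

Otherwise there are arcs whose ranges of $u$ contain $[a_n,b_n]$, with $b_n/a_n\to\infty$. Choose $i_n$ with $2^{i_n}a_n\to0$ and $2^{i_n}b_n\to\infty$. Take the subarc from $u=a_n$ to the first point with $u=2^{-i_n}$, and apply $G^{i_n}$. The resulting arcs converge to $[0,1]\times\{0\}$. Iterating further, every initial compact arc of $U$ is a Hausdorff limit of arcs of $X$.

Apply Lemma 3 to $U$. If the center is attracting, its open basin meets $U$, hence meets $X$. That basin is then part of $B_k$, so $U$ meets $B_k$, which was excluded. If the center is a flip saddle $v$, then some arc of $X$ in $D$ has points on both sides of $\sigma(v)$. But $v\notin O$, so $X$ misses $\sigma(v)$. This proves Step 1.

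*Step 2: a barrier.*

Fix an integer $a$ with $2^a\ge4C$. Choose an integer $b$ so large that $u_1=2^{-b}u_x$ satisfies $2Cu_1<1/4$ and that
$$x\notin\bigcup_{n\ge0}f^{-n}(L),\qquad L=[0,2Cu_1]\times\{0\}.$$
This is possible because the union is compact and shrinks to $O$ as $b\to\infty$.

There are points $y\in X\cap Q$ arbitrarily near $(u_1,0)$. Each is joined to far-away points by an arc of $X$. If $y$ is on a stable branch, follow the branch away from its saddle. This arc misses both axes of the chart. By Step 1, its initial part $\zeta$ runs from $y$ to the top side $s=1$ within the strip
$$u_1/(2C)<u<2Cu_1 .$$
Let $\gamma$ be the vertical *gap* from $y$ down to $L$.

The left side $\{0\}\times(0,1]$ of $Q$ lies in $X$. Otherwise $W^u(O)$ would cross it transversally, and by iteration an arc of $W^u(O)$ would run from $u=0$ to $u=1$ at heights bounded below by a positive number. For $y$ low enough, this arc would meet $\zeta$.

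Now fix $y$ with height less than $2^{-a}$. Put $\Pi=(0,u_1/(2C))\times(0,1)$, and let $\Theta$ be the component of $(0,1)^2\setminus(\zeta\cup\gamma)$ containing $\Pi$. Then $\Theta\subset\{u\le2Cu_1\}$. Its frontier lies in the union of $\zeta$, $\gamma$, $L$, the left side, and the top side, which is outside $D$. Moreover,
$$G^{-a}(\gamma\setminus L)\subset\Pi\subset\Theta.\tag{1}$$

*Step 3: $W^u(O)\setminus L$ misses $\overline\Theta$.*

Each unstable branch of $O$, with $L$ removed, starts outside $\overline\Theta$. Suppose it has a first point $z$ in $\overline\Theta$. The branch lies in $D$ and misses $X$, so $z\in\gamma\setminus L$. By (1), $G^{-a}(z)$ is an earlier point of the branch in $\Theta$, a contradiction.

*Step 4: points of $X$ that never return.*

From now on, $\Theta$ and $\Pi$ denote the unions over the active quadrants. Put $M=4\nu(a+b)$. Choose a small open disc $V$ around $x$ with the following properties.

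(i) $f^{-M}(V\cap X)\subset\Pi$.

(ii) $V$ misses a neighborhood of $O$, the points $f^{-n}(x)$ for $n\ge1$, and the sets $f^{-n}(L)$ for $n\ge0$.

(iii) $V$ misses the forward orbits of the arcs $\zeta$ and of the left sides of the active quadrants.

(iv) $f^n(V)$ misses $\overline\Theta$ for $0\le n\le M$, and misses $V$ for $1\le n\le M$.

For (iii), note that these orbits lie in $X$ and converge uniformly to $O$ or to the attractor in $T_k$, while $x$ belongs to none of these sets. For (iv), Step 3 shows that $f^n(x)\notin\overline\Theta$ for all $n\ge0$.

Let $c\subset V$ be an arbitrarily short arc from $x$ to a point $y_0\in X$. Let $n$ be the first time at which $f^n(c)$ meets $\Theta$. If there is no such time, put $n=\infty$ and $y'=y_0$.

If $n$ is finite, then $n>M$. Since $f^n(x)\notin\overline\Theta$, the arc $f^n(c)$ meets the frontier of $\Theta$. It misses the top sides, and it misses $L$ by (ii). It also misses the gaps, because otherwise (1) would give an earlier visit to $\Theta$. So for some $y'\in c$, the point $f^n(y')$ lies on an arc $\zeta$ or on a left side.

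In both cases $y'\in X$. We claim that $f^t(y')\notin V$ for all $t\ge1$. For $t\ge n$ this follows from (iii), and for $t\le M$ from (iv). For $M<t<n$, a visit to $V$ would give $f^{t-M}(y')\in\Pi$ by (i), against the choice of $n$.

*Step 5: the perturbation.*

The disc $V$ is fixed, and $y'$ is as close to $x$ as we wish. So there is a diffeomorphism $\varphi$, supported in $V$ and arbitrarily $C^r$-close to the identity, with $\varphi(x)=y'$. For the map $f\circ\varphi$, the point $x$ still lies on $W^u(O)$, and its forward orbit is the $f$-orbit of $y'$. Thus $W^u(O)$ now meets $B_k$, or a stable branch that it missed before. This contradicts $f\in\mathcal G$. ∎

### D. Proof of Theorem 3

We know that (S) implies (W2) and is equivalent to acceptance. Two implications remain.

**(NY)⇒(S).** Let a continuum $C$ meet $B_i$ and $B_j$, and let $k\ne i,j$. Some $F^n(C)$ meets trapping discs $T\subset T_i$ and $T'\subset T_j$. It has points on both sides of the arc $\sigma(p)$ given by (NY). By Lemma 1, its iterates accumulate on all of $W^u(p)$, which meets the open set $B_k$. Hence $C$ meets $B_k$.

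**(W2)⇒(NY).** Suppose that (NY) fails for $T$, $T'$ and $k$. Use the regions of $G=F$. By Lemma 2, $T$ and $T'$ are the centers of different regions. Let $p_1,\dots,p_c$ be the saddles whose arcs separate them, in order. Let $R_0\supset T,\ R_1,\dots,R_c\supset T'$ be the consecutive regions, so that $p_t$ borders $R_{t-1}$ and $R_t$.

No $W^u(p_t)$ meets $B_k$. By Lemma 4, $p_t\notin\overline{B_k}$. Since $\overline{B_k}$ is closed and invariant, the whole of $W^u(p_t)$ misses $\overline{B_k}$.

For each $t$, we find an open disc $V_t$ that misses $\overline{B_k}$ and meets the branches of $p_t$ and $p_{t+1}$ starting into $R_t$. For $t=0$ and $t=c$ there is only one such branch.

Suppose first that the center of $R_t$ is attracting. Let $V_t$ be the interior of the trapping disc, or a small disc around the sink. By Lemma 3 the branches enter $V_t$. The center is not a disc of $T_k$, since the branches miss $B_k$. Hence $V_t$ misses $\overline{B_k}$.

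Suppose next that the center is a flip saddle $v$. By Lemma 3, each branch $U$ accumulates at $v$ and has points on both sides of $\sigma(v)$. Lemma 1, applied to $F^2$, gives $W^u(v)\subset\overline U$. So $W^u(v)$ misses the open set $B_k$, and Lemma 4 gives $v\notin\overline{B_k}$. Let $V_t$ be a small disc around $v$.

The union of the $V_t$ and the $W^u(p_t)$ contains a path from $T$ to $T'$ that misses $\overline{B_k}$. Thus (W2) fails.

The statement for $r=1$ is proved next. ∎

### E. Examples of admissible maps

Crovisier and Pujals [22] call a dissipative disc map *strongly*, later *mildly*, *dissipative* if the following holds. For every ergodic measure not carried by a sink, the stable manifold of almost every point separates the disc. They show that this class contains $C^2$-open sets. It also contains the Hénon maps $(x,y)\mapsto(1-ax^2+y,-bx)$ with $1<a<2$ and $0<|b|<1/4$, on a trapping domain. Every mildly dissipative map in $\mathcal E^r$ for which the fixed points of $F^2$ are hyperbolic is admissible.

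For $r=1$, admissible maps are dense. We use Hayashi's connecting lemma [23] in the form of Wen and Xia [24].

> *Let $z$ be a nonperiodic point of a diffeomorphism $f$ of a closed manifold, and let $\mathcal U$ be a $C^1$ neighborhood of $f$. There are $\rho>1$ and $N\ge1$ with the following property for all small $\delta$. Let $y$ and $y'$ lie outside the tube $\bigcup_{n=1}^Nf^{-n}(B(z,\delta))$. Suppose that the forward orbit of $y$ and the backward orbit of $y'$ meet $B(z,\delta/\rho)$. Then $y'$ is on the forward orbit of $y$ for some $g\in\mathcal U$ that equals $f$ off the tube.*

First make the fixed points of $F^2$ hyperbolic, and extend $f$ smoothly to the sphere. Suppose that a stable branch of one of them lies in $K$. Take $z$ on it and $y'=f(z)$. For small $\delta$, the forward orbit of $y'$ avoids the tube. As $K$ has empty interior, the orbit of some $y\notin D$ meets $B(z,\delta/\rho)$. After the perturbation, an iterate of the branch contains $y$, so the branch is no longer contained in $K$. This condition is open, so the finitely many branches can be treated in turn.

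## V. Comparison of the methods

| Method | Dimension | Input | A positive answer is | Guarantee of success |
|---|---|---|---|---|
| Nusse–Yorke [3] | 2 | Accessible saddles and an extra condition | A proof of (W1) | When the extra condition can be verified |
| Grid [6] | Any | Basins and the map | Evidence at finite resolution | — |
| Merging [7] | Any | Basins | Evidence at finite resolution | — |
| Saddle-straddle [8] | 2 | The map and its attractors | Evidence at finite resolution | — |
| Separation | Any | Trapping regions and one step of the map | A proof of (S), also for nearby maps | Exactly when (S) holds; on all Wada basins in Theorems 2 and 3 |
| Reduced Nusse–Yorke | 2 | Finitely many saddles of period dividing $2\nu$ | A proof of (S) | On all Wada basins in $\mathcal G$ |

The new methods have three limitations.

- They certify (W2) and (W3). These give (W1) when the basins are jointly dense and each is the interior of its closure. Otherwise a basin may have additional boundary, for instance against an unlisted attractor. A basin cell, when one is available, controls that part too.
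- A rejected grid proves nothing, since a finer one may be accepted, and we give no bound on the resolution needed.
- Theorem 3 concerns the disc and assumes admissibility when $r\ge2$. Maps of the cylinder, such as that of the forced pendulum, fall within the scope of Theorems 1 and 2 only.

## VI. Conclusions

The Wada property concerns arbitrarily small scales, but in dissipative systems it can be proved by one connectivity check: removing the basin of any one attractor from the global attractor should separate the others. This check is rigorous in every dimension and stable under perturbation. It recognizes all Wada basins for totally disconnected hyperbolic saddles with one unstable direction, and for an open and dense set of admissible disc maps. In the latter case it is equivalent to a condition on finitely many saddles, so neither basin cells nor a search for all accessible orbits is needed.

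Natural next steps are the extension of Theorem 3 to the cylinder, and a certificate for boundaries with several unstable directions, where Newton's method shows that (S) is too strong.

## References

[1] K. Yoneyama, Tôhoku Math. J. **12**, 43 (1917).

[2] J. Kennedy and J. A. Yorke, *Basins of Wada*, Physica D **51**, 213 (1991).

[3] H. E. Nusse and J. A. Yorke, *Wada basin boundaries and basin cells*, Physica D **90**, 242 (1996).

[4] K. T. Alligood and J. A. Yorke, *Accessible saddles on fractal basin boundaries*, Ergodic Theory Dynam. Systems **12**, 377 (1992).

[5] H. E. Nusse and J. A. Yorke, *Characterizing the basins with the most entangled boundaries*, Ergodic Theory Dynam. Systems **23**, 895 (2003).

[6] A. Daza, A. Wagemakers, M. A. F. Sanjuán and J. A. Yorke, *Testing for basins of Wada*, Sci. Rep. **5**, 16579 (2015).

[7] A. Daza, A. Wagemakers and M. A. F. Sanjuán, *Ascertaining when a basin is Wada: the merging method*, Sci. Rep. **8**, 9954 (2018).

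[8] A. Wagemakers, A. Daza and M. A. F. Sanjuán, *The saddle-straddle method to test for Wada basins*, arXiv:1901.10728.

[9] A. Wagemakers, A. Daza and M. A. F. Sanjuán, *How to detect Wada basins*, Discrete Contin. Dyn. Syst. B **26**, 717 (2021); arXiv:2005.05923.

[10] A. Wagemakers, A. Srivastava and M. A. F. Sanjuán, *Basin adjacency graphs: a new approach to characterizing basins of attraction*, arXiv:2611.15626.

[11] M. Dellnitz and A. Hohmann, Numer. Math. **75**, 293 (1997).

[12] W. D. Kalies, K. Mischaikow and R. C. A. M. VanderVorst, *An algorithmic approach to chain recurrence*, Found. Comput. Math. **5**, 409 (2005).

[13] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[14] S. Newhouse, Publ. Math. IHÉS **50**, 101 (1979).

[15] M. L. Cartwright and J. E. Littlewood, *Some fixed point theorems*, Ann. of Math. **54**, 1 (1951).

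[16] J. Franks, *Generalizations of the Poincaré–Birkhoff theorem*, Ann. of Math. **128**, 139 (1988).

[17] S. Crovisier, E. Pujals and C. Tresser, *Mildly dissipative diffeomorphisms of the disk with zero entropy*, arXiv:2005.14278.

[18] M. Brown, *A short short proof of the Cartwright–Littlewood theorem*, Proc. Amer. Math. Soc. **65**, 372 (1977).

[19] C. Robinson, *Closing stable and unstable manifolds on the two sphere*, Proc. Amer. Math. Soc. **41**, 299 (1973).

[20] D. Pixton, *Planar homoclinic points*, J. Differential Equations **44**, 365 (1982).

[21] F. Oliveira, *On the generic existence of homoclinic points*, Ergodic Theory Dynam. Systems **7**, 567 (1987).

[22] S. Crovisier and E. Pujals, *Strongly dissipative surface diffeomorphisms*, arXiv:1608.05999.

[23] S. Hayashi, Ann. of Math. **145**, 81 (1997).

[24] L. Wen and Z. Xia, *$C^1$ connecting lemmas*, Trans. Amer. Math. Soc. **352**, 5213 (2000).
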